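# Exact thresholds, symmetry breaking and stability of solitons in locally linked two-dimensional lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Two square lattices with cubic self-focusing nonlinearity, joined at one site by a link of strength $\varepsilon$, are studied without a trial function. The fundamental solitons are reduced exactly to two equations for the amplitudes at the link. For every propagation constant $\mu<0$, positive solitons exist if and only if $\varepsilon<\varepsilon_e$, where $\varepsilon_e$ is the arithmetic–geometric mean of $|\mu|$ and $|\mu|+8$. The fundamental symmetric family has a unique symmetry-breaking point $\varepsilon_c>\varepsilon_e/2$, and $\varepsilon_c/\varepsilon_e\to1$ as $\mu\to0$. For $\mu\le-1$ the whole bifurcation diagram of positive fundamental solitons is proved to be one supercritical pitchfork, with the symmetric soliton nonlinearly stable above $\varepsilon_c$. For $\mu\le-3/2$ the asymmetric solitons are nonlinearly stable along their entire branches. Antisymmetric solitons of one sign in each lattice and peaked at the link cease to exist at a finite coupling, which is found asymptotically.

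## 1. Introduction

Spontaneous symmetry breaking (SSB) in linearly coupled nonlinear systems goes back to the discrete self-trapping model [1]. For two discrete nonlinear Schrödinger (DNLS) lattices coupled at every site, a subcritical bifurcation was found in Ref. [2]. For two chains coupled at one site, a supercritical one was found in Ref. [3].

The two-dimensional system with one link was introduced by Petrović, Gligorić, Maluckov, Hadžievski and Malomed [4]. Their variational approximation (VA) gives the existence threshold $4-\mu$ for symmetric solitons and the SSB threshold $(4-\mu)/2$. Their computations indicate a supercritical pitchfork with stable asymmetric branches. They also report antisymmetric solitons in the whole parameter plane. To my knowledge, none of these statements has been proved.

The closest rigorous results concern other systems. Ground states and excitation thresholds of a single lattice are treated in Ref. [5] and, with a point defect, in Ref. [6]. Ground states on two continuous planes joined at a point are constructed in Ref. [7] for subcritical powers. Local SSB theory for continuous symmetric potentials is developed in Ref. [8]. For the isolated soliton of the square lattice, Ref. [9] proves spectral stability at sufficiently large $|\mu|$ and finds numerically that it is lost at $|\mu|\approx0.9984$.

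This work proves the bifurcation picture of Ref. [4] on the infinite lattice, globally in $\varepsilon$ and in an explicit range of $\mu$ that contains all the individual examples shown there. It establishes nonlinear stability, replaces the VA thresholds by exact ones, and corrects the statement about antisymmetric modes.

Two known ideas are used. One is to eliminate the exterior by a nonlinear Dirichlet-to-Neumann map, as done for quantum graphs in Ref. [10]. The other is the theory of minimal solutions for convex nonlinearities [11]. The main new step is an identity that expresses both the direction and the nondegeneracy of the entire asymmetric branch through the third derivative of one scalar function.

Section 2 states the results and proves those valid for all $\mu<0$. Section 3 treats $\mu\le-1$, and Section 4 concludes.

## 2. The model and its exact reduction

### 2.1. The formulation

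Let $\Delta$ be the nearest-neighbor Laplacian on $\mathbb Z^2$, and let $\delta$ be the indicator of the origin. The model of Ref. [4] is

$$
i\phi_t+\Delta\phi+\varepsilon\psi_0\delta+|\phi|^2\phi=0,\qquad
i\psi_t+\Delta\psi+\varepsilon\phi_0\delta+|\psi|^2\psi=0,
$$

with $\varepsilon>0$. Put $\omega=-\mu>0$, $b=4+\omega$ and $H=-\Delta+\omega$. Solitons $(\phi,\psi)=(u,v)e^{-i\mu t}$, with real $u,v\in\ell^2$, obey

$$
Hu=u^3+\varepsilon v_0\delta,\qquad Hv=v^3+\varepsilon u_0\delta. \tag{1}
$$

Write $A=u_0$, $B=v_0$ and $P=\sum(u^2+v^2)$.

Let $\Omega=\mathbb Z^2\setminus\{0\}$, and let $H_\Omega$ be the restriction of $H$ to $\Omega$. A positive component $u$ is called *fundamental* if

$$
L_\Omega=H_\Omega-3u^2
$$

is positive definite. A soliton is fundamental if both components are. This excludes additional excited sites away from the link. For $\mu\le-3/2$, a positive soliton turns out to be fundamental exactly when $u_j^2,v_j^2<|\mu|/3$ at all $j\ne0$.

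With $K$ the complete elliptic integral of modulus $4/b$, define

$$
\varepsilon_e=\frac{\pi b}{2K(4/b)}=\operatorname{AGM}(\omega,\omega+8). \tag{2}
$$

**Theorem 1.** *Let $\mu<0$. There is a number $\varepsilon_c\in(\varepsilon_e/2,\varepsilon_e)$, given by Eq. (9), with the following properties.*

*(a) Positive solitons exist if and only if $\varepsilon<\varepsilon_e$. Symmetric ones exist throughout this interval, and asymmetric ones exist for every $\varepsilon<\varepsilon_c$.*

*(b) The fundamental symmetric solitons form one curve, issuing from zero amplitude at $\varepsilon_e$. Its only bifurcation point is $\varepsilon_c$. Every positive symmetric soliton outside the part $\varepsilon_c\le\varepsilon<\varepsilon_e$ of this curve is exponentially unstable.*

*(c) As $\mu\to0$, one has $\varepsilon_e\sim4\pi/\ln(32/|\mu|)$ and $\varepsilon_c=\varepsilon_e-O(\varepsilon_e^2)$.*

*(d) An antisymmetric soliton with $u=-v>0$ and $u_0=\max u$ can exist only if $\varepsilon<\frac4{27}b^3-\omega$.*

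**Theorem 2.** *Let $\mu\le-1$. Then $\varepsilon_c<0.505\,\varepsilon_e$, and the following hold.*

*(a) There is exactly one positive fundamental soliton for $\varepsilon_c\le\varepsilon<\varepsilon_e$. For $0<\varepsilon<\varepsilon_c$ there are exactly three: a symmetric one and an asymmetric mirror pair. The asymmetry $|A^2-B^2|$ grows strictly as $\varepsilon$ decreases, and $\varepsilon_c-\varepsilon\sim C(A^2-B^2)^2$ near $\varepsilon_c$, with $C>0$.*

*(b) The symmetric one is orbitally stable for $\varepsilon_c<\varepsilon<\varepsilon_e$.*

*(c) If $\mu\le-3/2$, the asymmetric ones are orbitally stable for all $0<\varepsilon<\varepsilon_c$.*

*(d) The solitons of Theorem 1(d) exist for $0<\varepsilon<4/(27\kappa)-\varepsilon_e$, with $\kappa$ given by Eq. (11). This bound equals $\frac4{27}b^3+O(b)$ as $b\to\infty$.*

Orbital stability means Lyapunov stability in $\ell^2\times\ell^2$, up to a common phase, against arbitrary complex perturbations.

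Two standard facts are used.

- **Positivity.** Let $V$ be a decaying potential. If the bottom of the spectrum of $H+V$ lies below $\omega$, it is a simple eigenvalue with a positive eigenvector. If $H+V$ is positive definite, its inverse has positive entries. The same holds on $\Omega$ and on the linked pair of lattices.
- **Stability criterion [12].** Let $\mathcal L$ be the linearization of Eq. (1) with respect to real perturbations. A positive soliton is orbitally stable if $\mathcal L$ is invertible, has exactly one negative eigenvalue, and $dP/d\omega>0$ at fixed $\varepsilon$. The condition on imaginary perturbations required in Ref. [12] follows from positivity of the soliton.

### 2.2. The reduction to the link

Let $G=H^{-1}\delta$ and $h=G/G_0$. The classical formula for the lattice Green function [13] gives $G_0=1/\varepsilon_e$, so $Hh=\varepsilon_e\delta$.

Let $R=H_\Omega^{-1}$, with $Rf$ extended by zero at the origin. Let $S$ be the set of the four neighbors of the origin, so that $h=R1_S$ on $\Omega$. Each component of a soliton solves an exterior problem

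$$
u=Ah+Ru^3. \tag{3}
$$

Its formal solution is

$$
U(A)=\sum_{k\ge0}A^{2k+1}w_k,\qquad w_0=h,\qquad w_k=R\sum_{i+j+l=k-1}w_iw_jw_l\ \ge0. \tag{4}
$$

Denote by $A_*$ the radius of convergence in $\ell^2$, and put $F(A)=bA-A^3-\sum_SU$.

**Lemma 1.** *One has $0<A_*<\infty$. For $0<A<A_*$, $U(A)$ is the only fundamental solution of Eq. (3), and for $A\ge A_*$ there is none. Moreover,*

$$
F'(A)=b-3A^2-\langle1_S,L_\Omega^{-1}1_S\rangle\to-\infty\quad\text{as }A\to A_*. \tag{5}
$$

*Proof.* The analytic implicit function theorem gives $A_*>0$. For any positive solution, the equation at a site $j\in S$ gives

$$
A<bu_j-u_j^3\le2(b/3)^{3/2}. \tag{6}
$$

Hence $A_*<\infty$.

For $A<A_*$, the positive sequence $\partial_AU$ satisfies $L_\Omega\partial_AU=1_S$. This gives the formula for $F'$. Pairing it with a positive eigenvector shows that the bottom of the spectrum of $L_\Omega$ cannot be nonpositive. Thus $U$ is fundamental.

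Now let $u$ be any positive solution. Iterating Eq. (3) from zero shows that $u$ dominates every partial sum of Eq. (4). Therefore $A\le A_*$ and $d=u-U\ge0$. On $\Omega$,

$$
(H_\Omega-3u^2)d=-d^2(2u+U),
$$

so $u$ can be fundamental only if $d=0$. A fundamental solution continues to slightly larger $A$ by the implicit function theorem. It stays positive, because $u=A(H_\Omega-u^2)^{-1}1_S$ on $\Omega$. Hence $A<A_*$.

It remains to prove the limit. Put $w=U-Ah$, with sums and norms taken over $\Omega$. From

$$
0\le\langle w,L_\Omega w\rangle=\sum U^2w(Ah-2w)
$$

we get $\|Uw\|\le\frac A2\|Uh\|$. The equation gives $U^2\le b$ on $\Omega$, so

$$
\omega\|w\|^2\le\sum U^3w\le\tfrac34A^2b\|h\|^2.
$$

Thus $U$ converges in $\ell^2$ to a solution at $A_*$, which is not fundamental. The limiting operator therefore has a positive null vector $\zeta$. Then

$$
\langle1_S,L_\Omega^{-1}1_S\rangle\ge\frac{\langle1_S,\zeta\rangle^2}{\langle\zeta,L_\Omega\zeta\rangle}\to\infty.\qquad\square
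$$

Set $x=A^2$, $y=B^2$ and $x_*=A_*^2$. Pairing $HU=U^3+F\delta$ with $h$ gives

$$
F(A)=A[\varepsilon_e-s(x)],\qquad s(x)=A^{-1}\sum hU^3=\sum_{k\ge1}c_kx^k,
$$

where all $c_k>0$ and $c_1>1$. The equations at the link are $F(A)=\varepsilon B$ and $F(B)=\varepsilon A$. Positive fundamental solitons are therefore in one-to-one correspondence with solutions of

$$
g(x)=g(y)=\varepsilon\sqrt{xy},\qquad g(x):=x[\varepsilon_e-s(x)],\qquad 0<x,y<x_*. \tag{7}
$$

By Eq. (5), the Schur complement of $\mathcal L$ on the two linked sites is

$$
\mathcal M=\begin{pmatrix}F'(A)&-\varepsilon\\-\varepsilon&F'(B)\end{pmatrix}. \tag{8}
$$

The exterior block is positive definite. Hence $\mathcal L$ and $\mathcal M$ have the same numbers of negative and of zero eigenvalues.

#### 2.2.1. Existence regions of the complexes

**Symmetric solitons.** Adding the two equations (1) and pairing with $h$ gives

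$$
(\varepsilon_e-\varepsilon)(A+B)=\sum h(u^3+v^3).
$$

So positive solitons require $\varepsilon<\varepsilon_e$.

The fundamental symmetric ones lie on the curve $\varepsilon=\varepsilon_e-s(x)$. There $\mathcal M$ has the eigenvalue $-2xs'(x)<0$ in the symmetric direction and $2g'(x)$ in the antisymmetric one.

We have $g''<0$ and $g'(0)>0$, and Eq. (5) gives $g'\to-\infty$ as $x\to x_*$. Thus $g$ has a unique maximum point $x_c$, and we define

$$
\varepsilon_c=\varepsilon_e-s(x_c)=x_cs'(x_c). \tag{9}
$$

Since $xs'>s>x$, it follows that $\varepsilon_c>\varepsilon_e/2$ and $x_c<\varepsilon_e/2$.

For $x\ne x_c$ the operator $\mathcal L$ is invertible, so no bifurcation occurs. At $x_c$, the pairs $y<x_c<x$ with $g(x)=g(y)$ form a branch of asymmetric solutions of Eq. (7).

**Lemma 2.** *For a positive symmetric soliton, the operator $L_a=H+\varepsilon\delta-3u^2$ is nonnegative if and only if the soliton is fundamental and $x\le x_c$.*

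*Proof.* If $L_a\ge0$, then $L_\Omega\ge0$. A positive null vector $\zeta$ of $L_\Omega$, extended by zero, would then satisfy $L_a\zeta=0$. This is impossible, since $(L_a\zeta)_0=-\sum_S\zeta<0$. So the soliton is fundamental. For fundamental solitons, the Schur complement of $L_a$ is $2g'(x)$. $\square$

**Asymmetric solitons.** For $\varepsilon<\varepsilon_e$, let $I_\varepsilon$ be the infimum of

$$
\langle u,Hu\rangle+\langle v,Hv\rangle-2\varepsilon u_0v_0
\qquad\text{subject to}\qquad\sum(u^4+v^4)=1.
$$

The form is coercive, because $\varepsilon_eu_0^2\le\langle u,Hu\rangle$. Suppose the weak limit of a minimizing sequence has quartic sum $\theta$. The Brezis–Lieb lemma [14] gives

$$
I_\varepsilon\ge I_\varepsilon\sqrt\theta+I_0\sqrt{1-\theta}. \tag{10}
$$

For $\varepsilon=0$ it suffices to use one lattice, and a translation ensures $\theta>0$. Hence $\theta=1$, and there is a minimizer $(\varphi,0)$ with $\varphi>0$.

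For $\varepsilon>0$, the trial pair $(\varphi,\alpha\delta)$ with small $\alpha>0$ shows $I_\varepsilon<I_0$. Equation (10) again forces $\theta=1$. Taking absolute values and rescaling the minimizer gives a positive soliton. The same argument among symmetric pairs, with trial pair $(\varphi,\varphi)$, gives a positive symmetric soliton.

If the unrestricted minimizer is symmetric, antisymmetric perturbations are tangent to the constraint, so $L_a\ge0$. By Lemma 2 this requires $\varepsilon\ge\varepsilon_c$. Theorem 1(a) follows.

**Wide solitons.** The asymptotics of $\varepsilon_e$ follow from Eq. (2). At $\varepsilon=\varepsilon_c$, write

$$
u=qG+w,\qquad q=\varepsilon A,\qquad w=H^{-1}u^3,
$$

and put $Z=\sum u^4$, $J=\sum u^3w$. Then

$$
qw_0=Z-J,\qquad \frac{w_0}{q}=\frac1{\varepsilon_c}-\frac1{\varepsilon_e},\qquad \varepsilon w_0\le\frac q2.
$$

Testing $L_a\ge0$ on $w$ and using the Cauchy–Schwarz inequality gives

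$$
3J^2/Z\le3\sum u^2w^2\le J+\tfrac12(Z-J).
$$

Hence $J\le Z/2$, that is, $Z\le2qw_0$. Hölder's inequality gives $w_0\le\|G\|_4Z^{3/4}$, so

$$
\frac1{\varepsilon_c}-\frac1{\varepsilon_e}\le8q^2\|G\|_4^4.
$$

The Hausdorff–Young inequality gives $\|G\|_4^4=O(1/\omega)$.

To bound $q$, note that $\sum G=1/\omega$ and $\sum|j|^2G_j=4/\omega^2$. At least half of $\sum G$ therefore lies in the disk $|j|^2\le8/\omega$. By the Cauchy–Schwarz inequality, the sum of $G^2$ over that disk is at least $c/\omega$ for $\omega\le1$.

Test $L_a\ge0$ on a Lipschitz cutoff equal to one on the disk and zero outside twice the disk. Its $H$-energy is $O(1)$, and $u\ge qG$, so $q^2=O(\omega)$. Thus $1/\varepsilon_c-1/\varepsilon_e=O(1)$, which proves Theorem 1(c).

**Antisymmetric solitons.** If $u=-v>0$ peaks at the origin, the equation there gives $A^2\ge\omega+\varepsilon$. Equation (6) gives $A^2<4b^3/27$. This proves Theorem 1(d).

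#### 2.2.2. Instability of the symmetric complexes

The real and imaginary parts $f_1,f_2$ of an antisymmetric perturbation satisfy

$$
\partial_tf_1=L_-f_2,\qquad \partial_tf_2=-L_af_1,\qquad L_-=H+\varepsilon\delta-u^2.
$$

The operator $L_--2\varepsilon\delta$ is nonnegative, with kernel spanned by $u$. Since $u_0>0$, $L_-$ is positive definite.

Outside the arc specified in Theorem 1(b), $L_a$ has a negative direction by Lemma 2. So does $L_-^{1/2}L_aL_-^{1/2}$, which is a compact perturbation of a positive definite operator. It therefore has an eigenvalue $-\lambda^2<0$, which yields a mode growing as $e^{\lambda t}$. This completes the proof of Theorem 1.

## 3. The global diagram for $\mu\le-1$

We first need bounds uniform in $\omega$. Dots denote $\omega$-derivatives. Since $\dot G_0=-\sum G^2$ and $\dot h=-Rh$,

$$
p_0:=\dot\varepsilon_e=\sum h^2,\qquad \ddot\varepsilon_e=-2\langle h,Rh\rangle.
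$$

Let $h_1=(b-\varepsilon_e)/4$ be the value of $h$ on $S$, and define

$$
\bar h=\frac{2h_1}{b-2},\qquad \Sigma=p_0-1-4h_1^2,\qquad M=\sum_\Omega h^4,\qquad \rho=\frac{\varepsilon_e|\ddot\varepsilon_e|}{p_0^2},
$$

$$
\kappa=h_1^3+\frac{(1+3\bar h)\Sigma}{4\varepsilon_e}. \tag{11}
$$

Here $\Sigma$ is the sum of $h^2$ over $\Omega\setminus S$.

**Lemma 3.** *One has $Rh^3\le\kappa h$, and the following strict upper bounds hold.*

| Range | $\kappa\varepsilon_e$ | $M$ | $\rho$ | $p_0$ |
|---|---|---|---|---|
| $\omega\ge1$ | 0.1185 | 0.0237 | 0.81 | 1.399 |
| $\omega\ge3/2$ | 0.0728 | 0.0114 | 0.545 | 1.2612 |

*Proof.* A site of $\Omega\setminus S$ has at most two neighbors in $S$. Evaluating $Hh=0$ where $h$ is largest on $\Omega\setminus S$ gives $h\le\bar h<h_1$ on that set. In particular,

$$
M\le4h_1^4+\bar h^2\Sigma.
$$

Split $\Omega\setminus S$ into four-point orbits $O$ of the quarter-turn, and let $h_O$ be the value of $h$ on $O$. Distinct points of $O$ are not neighbors, and $R_{ij}\le G_{i-j}$. Hence $R1_O\le(1+3\bar h)/\varepsilon_e$ on $O$. The maximum principle extends this to

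$$
R1_O\le\frac{1+3\bar h}{\varepsilon_eh_O}\,h\quad\text{on }\Omega.
$$

Multiply by $h_O^3$, sum over $O$, and add $h_1^3R1_S=h_1^3h$. This gives $Rh^3\le\kappa h$.

It suffices to check the table at $\omega=1$ and $3/2$, because all four quantities decrease with $\omega$, as shown at the end. With $E$ the elliptic integral of the second kind, the differentiation formulas for $K$ and $E$ give

$$
\Lambda:=\frac{p_0}{\varepsilon_e}=\frac{bE}{(b^2-16)K},\qquad
\rho=\frac{(3b^2-16)\Lambda-b}{b(b^2-16)\Lambda^2}-2.
$$

Apply the AGM iteration to $(b,\sqrt{b^2-16})$, and let $d_1,d_2,\dots$ be the successive half-differences. Gauss's formula reads

$$
E/K=1-b^{-2}\,(8+d_1^2+2d_2^2+4d_3^2+\cdots).
$$

In both cases $d_3<3\cdot10^{-4}$, and one finds:

| $\omega$ | $d_1$ | $d_2$ | $\varepsilon_e$ | $E/K$ | $p_0$ | $h_1$ | $\Sigma$ |
|---|---|---|---|---|---|---|---|
| 1 | 1 | 0.063508 | 3.936236 | 0.639677 | 1.398845 | 0.265941 | 0.115946 |
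| 3/2 | 0.862541 | 0.040460 | 4.596910 | 0.710835 | 1.261196 | 0.225773 | 0.057303 |

These values give the stated bounds at the two endpoints.

We now prove monotonicity. Each $h_j$ with $j\neq0$ decreases with $\omega$, and so do $p_0$, $\Sigma$, $\bar h$ and $M$. The Neumann series for $R$ gives

$$
h_1=\sum_{n\ge1}a_nb^{1-2n},\qquad a_n>0.
$$

Thus $\varepsilon_e/b$ increases, $b\Lambda\le1.777$ for $\omega\ge1$, and $b\dot h_1/h_1\le-1$. Consequently $\varepsilon_eh_1^2$ decreases, and so does $\kappa\varepsilon_e$.

Let $\nu\ge2$ be the mean of $2n$ with weights $(2n-1)a_nb^{-2n}$. Then $b|\ddot\varepsilon_e|=\nu(p_0-1)$, and the Cauchy–Schwarz inequality gives $b\,\partial_\omega^3\varepsilon_e\ge(\nu+1)|\ddot\varepsilon_e|$. Therefore

$$
b\,\frac{\dot\rho}{\rho}\le0.777-\nu\,\frac{2-p_0}{p_0}\le0.777-2(0.429)<0.\qquad\square
$$

Let $T(z)$ be the power series solving $T=1+zT^3$. It has positive coefficients and converges for $z<4/27$, where $T<3/2$. Put $z=\kappa x$.

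Induction in Eq. (4) with Lemma 3 shows that $U\le AhT(z)$ on $\Omega$, coefficient by coefficient. Hence $x_*\ge4/(27\kappa)>\varepsilon_e$, and $s$ is majorized by $x+M(T-1)/\kappa$. It follows that

$$
1<s'\le1+MT',\qquad 0<xs''\le MzT'',\qquad 0<x^2s'''\le Mz^2T'''. \tag{12}
$$

The right-hand sides are evaluated from

$$
z=\frac{T-1}{T^3},\qquad T'=\frac{T^4}{3-2T},\qquad T''=\frac{6T^7(2-T)}{(3-2T)^3},
$$

$$
T'''=T'T''\Big(\frac7T-\frac1{2-T}+\frac6{3-2T}\Big).
$$

For $z\le0.1185$ one has $T<1.21$ and $z^2T'''<72$. For $z\le0.0728$ one has $T<1.096$ and

$$
\begin{gathered}
T'<1.786,\qquad zT''<1.425,\qquad z^2T'''<2.36,\\
\frac{T^3}{3-2T}<1.63,\qquad (zT^2)'<1.487,\qquad z(zT^2)''<1.
\end{gathered} \tag{13}
$$

### 3.1. Stationary modes

Since $s(x)>x$, the positive zero $x_0$ of $g$ is smaller than $\varepsilon_e$. All solutions of Eq. (7) have $x,y<x_0$, so the bounds above apply to them. In particular, there is exactly one symmetric solution for each $\varepsilon\in(0,\varepsilon_e)$.

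For $\omega\ge3/2$ we also get $U_j^2\le\varepsilon_eh_1^2T^2<0.29<\omega/3$ on $\Omega$. Conversely, $3u^2<\omega$ on $\Omega$ implies $L_\Omega>0$. This proves the characterization stated in Section 2.1.

Put $\chi=xs''/s'$ and $\sigma=s/(xs')$. Positivity of the $c_k$ gives $1-\chi/2\le\sigma\le1$.

Equation (9) reads $\varepsilon_c/\varepsilon_e=1/(1+\sigma(x_c))$. As $x_c<\varepsilon_e/2$, the bounds (13) apply at $x_c$ and give $\chi<0.034$. Hence $\varepsilon_c<0.505\,\varepsilon_e$.

Now regard $\tau=1/x$ as a function of $s$. Three differentiations give

$$
-\frac{s^4}{6}\,\tau_{sss}=\sigma^4s'\Big(1+\chi+\frac{\chi^2}2-\frac{x^2s'''}{6s'}\Big). \tag{14}
$$

By Eq. (12), $x^2s'''<0.0237\cdot72<6$. Thus $\tau_{sss}<0$ for all $0<x\le x_0$.

By concavity of $g$, the asymmetric solutions with $x>y$ form a single curve. It is parametrized by $\eta=g(x)=g(y)\in(0,g(x_c))$, with $y<x_c<x$ and $\varepsilon=\eta/\sqrt{xy}$. Define

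$$
D=\frac1{x^2s'(x)}+\frac1{y^2s'(y)}-\frac2\eta.
$$

Write $s_1=s(y)$ and $s_2=s(x)$. We have

$$
-\tau_s=\frac1{x^2s'},\qquad \eta\Big(\frac1y-\frac1x\Big)=s_2-s_1.
$$

So $D/2$ is the value of the trapezoidal rule for the mean of $-\tau_s$ over $[s_1,s_2]$, minus the true mean. Two integrations by parts give the key identity

$$
D=\frac1{s_2-s_1}\int_{s_1}^{s_2}(s-s_1)(s_2-s)\,(-\tau_{sss})\,ds>0. \tag{15}
$$

Using $F'(A)=\eta/x-2xs'(x)$ and $xg'(x)=\eta-x^2s'(x)$, one finds

$$
\det\mathcal M=-2\eta\,xy\,s'(x)s'(y)\,D<0, \tag{16}
$$

$$
\frac{d\ln\varepsilon^2}{d\eta}=-\frac{xy\,s'(x)s'(y)\,D}{g'(x)g'(y)}>0. \tag{17}
$$

As $\eta\to0$, we have $\varepsilon^2=(\varepsilon_e-s_1)(\varepsilon_e-s_2)\to0$. As $\eta\to g(x_c)$, we have $\varepsilon\to\varepsilon_c$. By Eq. (17), each $\varepsilon\in(0,\varepsilon_c)$ is attained exactly once, and $x-y$ grows as $\varepsilon$ decreases.

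Near $x_c$, each of $D$, $-g'(x)g'(y)$ and $g(x_c)-\eta$ is asymptotic to a positive multiple of $(x-y)^2$. Equation (17) then gives $\varepsilon_c-\varepsilon\sim C(x-y)^2$ with $C>0$. This proves Theorem 2(a).

Antisymmetric solitons $(U,-U)$ correspond to $\varepsilon=s(x)-\varepsilon_e$. As $x$ runs up to $4/(27\kappa)$, this covers the interval in Theorem 2(d). They peak at the link, because $U\le\frac32Ah_1<A$ on $\Omega$. Finally, $h_1=b^{-1}+O(b^{-3})$ and $\Sigma=O(b^{-4})$ give $\kappa=b^{-3}(1+O(b^{-2}))$, which completes part (d).

### 3.2. The stability analysis

The operator $\mathcal L$ is invertible with exactly one negative eigenvalue on the symmetric branch with $x<x_c$. By Eq. (16), the same is true on the whole asymmetric branch. It remains to prove $dP/d\omega>0$.

Let $N(x,\omega)=\sum U^2$, and define

$$
p=\partial_xN,\qquad Q=-\partial_\omega N=2\langle U,L_\Omega^{-1}U\rangle.
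$$

The function $W=\frac12\langle U,HU\rangle-\frac14\sum U^4$ satisfies $\partial_AW=F$ and $\partial_\omega W=N/2$. Equality of the mixed derivatives gives

$$
\partial_\omega(\varepsilon_e-s)=p. \tag{18}
$$

The series for $p$ has nonnegative coefficients and constant term $p_0$, so $p\ge p_0$.

The operator $hRh$ has positive entries, and $(hRh)h^2\le\kappa h^2$. By the Schur test its norm is at most $\kappa$, so $h^2\le\kappa H_\Omega$ as quadratic forms. Hence

$$
L_\Omega\ge(1-3zT^2)H_\Omega,\qquad 1-3zT^2=\frac{3-2T}{T}.
$$

Since $L_\Omega^{-1}$ has positive entries and $U\le AhT$, we obtain, for $z\le0.0728$,

$$
Q\le x|\ddot\varepsilon_e|\,\frac{T^3}{3-2T}\le1.63\,\rho\,p_0^2\,\frac{x}{\varepsilon_e}. \tag{19}
$$

**Symmetric solitons.** Let $\omega\ge1$ and $x<x_c<\varepsilon_e/2$. Then $z<0.06$, $s'<1.043$ and $Q<0.661\,p_0^2$. At fixed $\varepsilon$, Eq. (18) gives $\dot x=p/s'$. Therefore

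$$
\frac{dP}{d\omega}=2\Big(\frac{p^2}{s'}-Q\Big)>2p_0^2\,(0.958-0.661)>0.
$$

This proves Theorem 2(b).

**Asymmetric solitons.** Let $\omega\ge3/2$, so that the bounds (13) hold on all of $(0,x_0]$. Put

$$
r=\frac{p}{xs'},\qquad \xi=\frac12\Big(\frac{\dot x}{x}-\frac{\dot y}{y}\Big).
$$

Differentiate $\varepsilon_e-s(x)=\varepsilon\sqrt{y/x}$ and its mirror equation at fixed $\varepsilon$. This gives

$$
\dot x=\frac{p(x)+\eta\xi/x}{s'(x)},\qquad
\dot y=\frac{p(y)-\eta\xi/y}{s'(y)}.
$$

Substituting into the definition of $\xi$ gives $\eta\xi D=r(y)-r(x)$. Hence

$$
\frac{dP}{d\omega}=\frac{p(x)^2}{s'(x)}+\frac{p(y)^2}{s'(y)}-Q(x)-Q(y)-\frac{[r(x)-r(y)]^2}{D}. \tag{20}
$$

We bound the terms in turn.

*The positive terms.* By Eqs. (12) and (13), $s'<1.0204$. The first two terms therefore sum to more than $1.96\,p_0^2$.

*The terms with $Q$.* The relation $g(x)=g(y)$ gives

$$
\varepsilon_e(x-y)=\sum_kc_k(x^{k+1}-y^{k+1})\ge x^2-y^2.
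$$

So $x+y\le\varepsilon_e$, and Eq. (19) gives $Q(x)+Q(y)<0.89\,p_0^2$.

*The last term.* Its numerator and denominator both vanish at the bifurcation, so they must be compared with the same function of $s_1,s_2$.

Equations (12) and (13) give $\chi<0.0163$ and $x^2s'''/6<0.0045$. Using $\sigma^4\ge1-2\chi$ in Eq. (14),

$$
-\frac{s^4}{6}\,\tau_{sss}\ge(1-2\chi)(0.9955+\chi)>0.978.
$$

With $6/s^4$ in place of $-\tau_{sss}$, the expression (15) equals $(1/s_1-1/s_2)^2$. Therefore

$$
D\ge0.978\Big(\frac1{s_1}-\frac1{s_2}\Big)^2. \tag{21}
$$

For the numerator, differentiation gives

$$
-s^2\,\frac{dr}{ds}=\sigma^2\,(p-xp'+\chi p).
$$

The series $N$ is majorized by $x+(p_0-1)xT^2$. By Eq. (13),

$$
p\le1+1.487(p_0-1)\le1.101\,p_0,\qquad xp'\le p_0-1<p.
$$

Convexity of $p$ gives $p-xp'\le p_0$. Thus $0<-s^2\,dr/ds<1.018\,p_0$, and

$$
|r(x)-r(y)|\le1.018\,p_0\Big(\frac1{s_1}-\frac1{s_2}\Big). \tag{22}
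$$

By Eqs. (21) and (22), the last fraction in Eq. (20) is smaller than $1.06\,p_0^2$. Altogether,

$$
\frac{dP}{d\omega}>(1.96-0.89-1.06)\,p_0^2>0.
$$

This proves Theorem 2(c).

## 4. Conclusion

The supercritical SSB scenario of Ref. [4] has been proved globally in the link strength for $\mu\le-1$, together with nonlinear stability of the symmetric soliton above the bifurcation. The asymmetric solitons are nonlinearly stable along their entire branches for $\mu\le-3/2$.

The exact results also correct that picture in three respects.

- At $\mu=-5$ the existence threshold is $\operatorname{AGM}(5,13)\approx8.5247$, against the variational value $9$ and the numerical value $8.63$ of Ref. [4]. The SSB point satisfies $4.26<\varepsilon_c<4.31$, against the variational value $4.5$.
- As $\mu\to0$, the VA gives the limits $\varepsilon_e=4$ and $\varepsilon_c=2$. In fact both thresholds vanish logarithmically, and their ratio tends to one.
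- Antisymmetric solitons of one sign in each lattice and peaked at the link do not fill the parameter plane. For large $|\mu|$ they end at $\varepsilon=\frac4{27}(4-\mu)^3+O(|\mu|)$.

Several questions remain open. For $-1<\mu<0$, the direction of the pitchfork and the stability of the symmetric soliton above $\varepsilon_c$ are not decided here. Nor is stability decided at $\varepsilon=\varepsilon_c$, for antisymmetric solitons, or for asymmetric solitons with $\mu>-3/2$. Some restriction on $\mu$ is to be expected in the last case: as $\varepsilon\to0$ the asymmetric soliton becomes the isolated one, which the computations of Ref. [9] find unstable for $|\mu|<0.9984$.
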